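# Spatial adaptation of the multiscale Nemirovski–Dantzig estimator in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The MIND estimator minimizes $\|D^kv\|_2$ under a multiresolution constraint on the residuals. Grasmair, Li and Munk proved that in dimension one it adapts to part of the Besov scale. For the partition system of cubes, we prove that in every dimension MIND satisfies a pointwise oracle inequality with respect to local polynomials of degree $2k$. It therefore adapts to all smoothness $d/p<s\le 2k+1$, for all $1\le p\le\infty$ and every $L^q$ loss. We prove matching lower bounds for its risk, and show that it saturates exactly at $s=2k+1$. For arbitrary normal systems of cubes we also enlarge the known adaptation range, in every dimension.

## 1. Setting and previous results

Let $n=N^d$ and $h=1/N$, and let $\Gamma$ be the grid $h\mathbb Z^d$ on the torus $\mathbb T^d=[0,1)^d$. We observe
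$$y(x)=f(x)+\xi(x),\qquad x\in\Gamma .$$
Here $f$ is bounded and measurable, and the $\xi(x)$ are independent with $\mathbb E e^{t\xi(x)}\le e^{\sigma^2t^2/2}$.

Let $\nu$ be the uniform probability measure on $\Gamma$. For a system $\mathcal B$ of half-open cubes in $[0,1)^d$, put
$$[v]_{\mathcal B}=\sup_{B\in\mathcal B,\ \nu(B)>0}\nu(B)^{-1/2}\Big|\int_Bv\,d\nu\Big| .$$
This is $n^{-1/2}$ times the multiresolution norm of [1].

The system is *normal* if, for some $c>0$, every cube $Q\subset[0,1)^d$ contains a $B\in\mathcal B$ with $|B|\ge c|Q|$. For an integer $m\ge2$, the *partition system* $\mathcal D$ consists of the cubes $m^{-j}(l+[0,1)^d)$ with $j\ge0$ and $l$ an integer vector. It is normal and imposes only $O(n)$ constraints. It is the system used for the numerical results displayed in [1]. A system containing $\mathcal D$ is called *regular*.

Fix an integer $k>d/2$ and a threshold $\gamma>0$, and put $\delta=\gamma/\sqrt n$. MIND solves
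$$\min_{v}\ \|D^kv\|_2^2\quad\text{subject to}\quad [v-y]_{\mathcal B}\le\delta ,$$
where $D^kv$ is the tensor of $k$-th derivatives. We treat two versions:

- $\hat f_0$ is the minimizer over mean-zero $v\in H^k(\mathbb T^d)$, as in [1]. For this version $f$ is assumed to have mean zero.
- $\hat f$ is any minimizer over all of $H^k(\mathbb T^d)$.

We write $f^*$ for either one. Asymptotic statements use the universal threshold of [1]:
$$\gamma=C_*(\log n)^\rho,\qquad\text{with }\rho>\tfrac12,\ C_*>0,\quad\text{or}\quad\rho=\tfrac12,\ C_*>\sigma\sqrt{5+2k/d}.\tag{1}$$

**Previous results.** The estimator goes back to Nemirovski [2], who treated the case where the smoothness $s$ of $f$ equals $k$. The best adaptation result I know of is due to Grasmair, Li and Munk [1]. For $d=1$ and $q\le4k+2$, they prove minimax $L^q$ rates up to logarithms over Sobolev and Besov balls in two ranges:

- $1\le s\le k$ and $p=\infty$, for normal systems;
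- $k+1\le s\le2k$ and $p\ge2$, for regular systems.

They also cover $W^{k,p}$ with $p\ge2$, and this is their only explicit rate for $d\ge2$. They leave open higher dimensions and the gap $k<s<k+1$. For $p<2$ their rates are suboptimal, and they suspect that the quadratic penalty is the cause.

Later work treats total variation penalties [5,6]; see also the surveys [7,8]. Local rates in a multiresolution confidence region were obtained under shape constraints in [4].

## 2. Results

Write $U(x,r)=x+(-r,r)^d$ and regard $f$ as periodic on $\mathbb R^d$. Put
$$E_Mf(x,r)=\min_{\deg P<M}\ \sup_{U(x,r)}|f-P|,\qquad 
\mathcal R(x)=\inf_{0<r\le1}\big\{E_{2k+1}f(x,r)+\delta r^{-d/2}\big\}.$$
Thus $\mathcal R(x)$ is the best trade-off at $x$ between the bias of a local polynomial of degree $2k$ and the noise level $\gamma/\sqrt{nr^d}$.

**Theorem A (pointwise oracle inequality).** *Let $\mathcal B=\mathcal D$ and $0<\theta<1$. There are positive $c_0,C,n_0$, depending only on $k,d,m,\theta$, with the following property. If $n\ge n_0$, $[\xi]_{\mathcal D}\le\theta\delta$ and $\sup|f|\le c_0\gamma$, then for every $x\in\mathbb T^d$*
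$$|\hat f(x)-f(x)|\le C\,\mathcal R(x),\qquad |\hat f_0(x)-f(x)|\le C\big(\mathcal R(x)+\|\mathcal R\|_1\big).$$

Under (1), the condition on $\sup|f|$ holds for all large $n$. For $1\le p,q\le\infty$ define
$$q^*=\frac{p(2s+d)}d,\qquad 
\beta=\begin{cases}\dfrac{s}{2s+d},&q\le q^*,\\[2mm]\dfrac{s-d/p+d/q}{2s+d-2d/p},&q>q^*.\end{cases}$$

**Theorem B (the risk of MIND).** *Let $\mathcal B=\mathcal D$, assume (1), and let $1\le p,q,\mu\le\infty$. Let $\mathcal F$ be a centred ball in $B^s_{p,\mu}(\mathbb T^d)$ with $d/p<s<2k+1$, or in $W^{s,p}(\mathbb T^d)$ with $d/p<s\le2k+1$. Then for large $n$*
$$c\Big(\frac{\gamma^2}n\Big)^{\beta}\le\sup_{f\in\mathcal F}\mathbb E\|f^*-f\|_q\le C\Big(\frac{\gamma^2}n\Big)^{\beta}\times\begin{cases}1,&q\ne q^*,\\(\log n)^{1/q},&q=q^*.\end{cases}$$
*The upper bound also holds almost surely for large $n$. For $d=1$ it holds for uniformly bounded functions of uniformly bounded variation, with $s=p=1$.*

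For Gaussian noise, the minimax risk is at least of order $n^{-\beta}$ if $q<q^*$, and $(\log n/n)^\beta$ if $q\ge q^*$ [2,3,11]. So MIND is minimax up to logarithms on all these classes simultaneously. With $\rho=1/2$ it has **no logarithmic loss** when $q>q^*$ or $q=\infty$. In particular, the quadratic penalty is no obstacle when $p<2$.

**Theorem C (saturation).** *Let $\mathcal B=\mathcal D$ and assume (1). For every nonconstant $f\in C^{2k+1}(\mathbb T^d)$ and every $1\le q\le\infty$,*
$$\|f^*-f\|_q\asymp(\gamma^2/n)^{\frac{2k+1}{4k+2+d}}$$
*in expectation and almost surely for large $n$, with constants depending on $f$.*

Hence the range $s\le2k+1$ cannot be enlarged. For the partition system, the comparison with the adaptation theorems of [1] is as follows.

| | [1] | This paper |
|---|---|---|
| Dimension | $d=1$ | all $d$ |
| Smoothness | $[1,k]\cup[k+1,2k]$ | $(d/p,\,2k+1]$ |
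| Integrability | $p=\infty$ if $s<k$; $p\ge2$ otherwise | all $p\ge1$ |
| Loss | $q\le4k+2$ | all $q\le\infty$, and pointwise |

For general systems, put $\bar q=(4k+2d)/d$ and $p_s=(4k+2d)/(2s+d)$. Note that $p_s<2$ when $s>k$.

**Theorem D (normal systems).** *Let $\mathcal B$ be any normal system, assume (1), and let $1\le q\le\bar q$. Let $\mathcal F$ be a ball in one of the following spaces:*

1. *$B^s_{p,\infty}$ with $k<s<2k$ and $p>p_s$;*
2. *$W^{s,p}$ with $s\in\{k,2k\}$ and $p\ge p_s$;*
3. *$B^s_{p,\infty}$ with $d=1$, $\frac12\le s\le k$ and $p>p_s$.*

*Then $\|f^*-f\|_q\le C(\gamma^2/n)^{s/(2s+d)}$ uniformly over $\mathcal F$, in expectation and almost surely for large $n$.*

The case $W^{k,p}$ is known [1,2]. I do not know whether Theorem A extends to overlapping systems, such as the system of all cubes.

**Method and credit.** Bounds like Theorem A are known for estimators that select a local bandwidth [3,9,10], and the passage from such a bound to Besov rates follows those works. What is new is that a global quadratic minimization satisfies such a bound. We treat the optimality condition as an elliptic equation and prove a Caccioppoli inequality for it. The main new steps are Lemmas 3 and 4. Lemma 1 is a local form of Nemirovski's interpolation argument, Lemma 2 is a stopping-time argument in the style of [12], and the absorption in §4.4 follows [13]. Theorem D uses the comparison strategy of [1].

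## 3. Two lemmas on cubes

Extend all functions, $\nu$ and the systems of cubes periodically to $\mathbb R^d$. Write $\ell_Q$ for the side of a cube $Q$, and $3Q$ for the concentric cube of side $3\ell_Q$. Put
$$a(u,v)=\int D^ku\cdot D^kv,\qquad \mathcal E(A)=\int_A|D^ku|^2 ,$$
where $u$ is the function under discussion.

Fix a large constant $K_0$. If $\ell_Q\ge K_0h$, then $0.9|Q|\le\nu(Q)\le1.1|Q|$. Rescaling a fixed bump then gives $b_Q\in C_c^\infty(\operatorname{int}Q)$ with
$$\int b_Q\,d\nu=1,\qquad\|b_Q\|_\infty\le C\ell_Q^{-d},\qquad\|D^kb_Q\|_2\le C\ell_Q^{-k-d/2}.\tag2$$

**Lemma 1.** *Let $\mathcal B$ be normal and $K_0$ large enough. Let $Q\in\mathcal D$ have side $\ell\ge K_0h$. Suppose $u\in H^k(Q)$ satisfies $|\int_Bu\,d\nu|\le2\delta\nu(B)^{1/2}$ for all $B\in\mathcal B$ with $B\subset Q$. Then*
$$\ell^{d/2}\sup_Q|u|+\sum_{i<k}\ell^i\|D^iu\|_{L^2(Q)}\le C\big(\delta+\ell^k\mathcal E(Q)^{1/2}\big).$$

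*Proof.* By the Bramble–Hilbert lemma and Sobolev embedding [14, Ch. 4], there is a polynomial $\pi$ of degree less than $k$ such that the left side, evaluated at $u-\pi$, is at most $C\ell^k\mathcal E(Q)^{1/2}$.

By Markov's inequality for polynomials, there is a subcube of side $c\ell$ on which $\pi$ has one sign and $|\pi|\ge\frac12\sup_Q|\pi|$. By normality it contains some $B\in\mathcal B$ of comparable side. If $K_0$ is large, then $\nu(B)\ge c'\ell^d$. Averaging over $B$ gives
$$\tfrac12\sup_Q|\pi|\le2\delta\nu(B)^{-1/2}+\sup_Q|u-\pi| .$$
Finally, the left side of the lemma evaluated at $\pi$ is at most $C\ell^{d/2}\sup_Q|\pi|$. ∎

Call $R\in\mathcal D$ *heavy* if $\ell_R^{2k}\mathcal E(R)>\delta^2$. For $Q\in\mathcal D$, let $\mathcal S(Q)$ be the family of maximal non-heavy cubes of $\mathcal D$ contained in $Q$. All sufficiently small cubes are non-heavy, so $\mathcal S(Q)$ is a finite partition of $Q$.

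**Lemma 2.** $\displaystyle\sum_{R\in\mathcal S(Q)}\delta^2\ell_R^{-2k}\le\delta^2\ell_Q^{-2k}+C\mathcal E(Q)$.

*Proof.* We may assume that $Q$ is heavy. Each $R\in\mathcal S(Q)$ is then a child of a heavy cube, and each heavy cube contains a minimal heavy cube $R_0$. The sum of $\ell^{-2k}$ over $R_0$ and its ancestors is at most $2\ell_{R_0}^{-2k}$. So the left side is at most
$$C\sum_{R_0}\delta^2\ell_{R_0}^{-2k}\le C\sum_{R_0}\mathcal E(R_0).$$
The minimal heavy cubes are disjoint, which gives the claim. ∎

## 4. Proof of Theorem A

In this section constants depend only on $k,d,m,\theta$, unless indicated.

### 4.1 The equation

The constraint consists of finitely many linear inequalities, so Lagrange multipliers exist. That is, there are real numbers $\lambda$ and $c_B$, finitely many of them nonzero per period, such that
$$a(f^*,v)=-\sum_Bc_B\int_Bv\,d\nu+\lambda\int v\,dx\qquad(v\in H^k(\mathbb T^d)),\tag3$$
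$$c_B\ne0\ \Longrightarrow\ \nu(B)>0\ \text{ and }\ \operatorname{sgn}(c_B)\int_B(f^*-y)\,d\nu=\delta\nu(B)^{1/2}.\tag4$$
For $f^*=\hat f$ we have $\lambda=0$.

To exchange Lebesgue measure for $\nu$, define
$$\phi(x)=h^{2k}\sum_{l\in\mathbb Z^d\setminus0}(2\pi|l|)^{-2k}\big(1-\cos(2\pi l\cdot x/h)\big).$$
Since $2k>d$, we have $\phi\in H^k(\mathbb T^d)$. The Fourier series shows that
$$a(\phi,v)=\int v\,dx-\int v\,d\nu,\qquad\phi|_\Gamma=0,\qquad0\le\phi\le2\int_{\mathbb T^d}\phi=Ch^{2k}.$$
The integral of $|D^k\phi|^2$ over one grid cell is $Ch^{2k+d}$.

Put $g=f^*-\lambda\phi$. Then $g=f^*$ on $\Gamma$. If $f^*=\hat f$, then $g=\hat f$. If $f^*=\hat f_0$, then $\int\hat f_0=\int f=0$, so
$$\|\hat f_0-g\|_\infty\le2|\lambda|\int\phi=2\Big|\int(g-f)\Big|\le2\|g-f\|_1 .$$
It therefore suffices to prove $|g-f|\le C\mathcal R$ everywhere.

Put $\theta_1=(1+\theta)/2$ and $c_1=3^{-d/2}(1-\theta)/2$. Let $W=U(x,r)$ with $h\le r\le1$, and let $P$ be a polynomial of degree at most $2k$. Call $(W,P)$ a *good pair* if
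$$\sup_W|f-P|\le c_1\delta r^{-d/2}.$$
Given a good pair, let $\alpha$ be the constant $(-\Delta)^kP$, and set
$$u=g-P+\alpha\phi,\qquad w=g-y,\qquad e=y-P,\qquad\omega=\alpha-\lambda+\sum_Bc_B1_B .$$
On the grid, $u=w+e$. Periodizing the test function in (3) gives
$$a(u,v)=-\int\omega v\,d\nu\qquad\text{for all compactly supported }v\in H^k(\mathbb R^d).\tag5$$

Now $e=\xi+(f-P)$ and $\nu(W)\le(3r)^d$. Hence every $B\in\mathcal D$ with $B\subset W$ satisfies
$$\Big|\int_Bw\,d\nu\Big|\le\delta\nu(B)^{1/2},\quad\Big|\int_Be\,d\nu\Big|\le\theta_1\delta\nu(B)^{1/2},\quad\Big|\int_Bu\,d\nu\Big|\le2\delta\nu(B)^{1/2}.\tag6$$
By (4), such a cube also satisfies
$$c_B\ne0\ \Longrightarrow\ \operatorname{sgn}(c_B)\int_Bu\,d\nu\ge(1-\theta_1)\delta\nu(B)^{1/2}.\tag7$$

Lemmas 3–5 concern an arbitrary good pair. A *depth-$j$ subcube* of $Q\in\mathcal D$ is a cube of $\mathcal D$ in $Q$ with side $m^{-j}\ell_Q$.

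### 4.2 Sign and size of the multipliers

By (7), cubes inside $Q$ contribute nonnegatively to $\int_Q\omega u\,d\nu$. Cubes containing $Q$ may leave $W$ and carry large multipliers of either sign. We remove them by subtracting from $u$ a smooth function that cancels its mean on $Q$ and preserves all the signs in (7).

**Lemma 3.** *There is $K_1\ge K_0$ such that every $Q\in\mathcal D$ with $Q\subset W$ and side $\ell\ge K_1h$ satisfies*
$$\int_Q\omega u\,d\nu\ge-C\delta\ell^{-k}\mathcal E(Q)^{1/2}.$$

*Proof.* Let $\kappa=4/5$. Choose an integer $M\ge25$ with $\kappa^M+4/M\le1-\theta_1$. An integer $J>M$ is chosen below, and $K_1=K_0m^J$. Down to depth $J$, the ratio of the $\nu$-measure of a cube to that of its parent is at most $1.1/(0.9\cdot2)<\kappa^2$.

Let $A_i$ replace a function on $Q$ by its $\nu$-averages over the depth-$i$ subcubes. Define
$$z_0=A_0w+\frac1M\sum_{i=1}^MA_ie,\qquad z=\sum_{R\text{ of depth }J}\Big(\int_Rz_0\,d\nu\Big)b_R .$$
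Then $z\in C_c^\infty(\operatorname{int}Q)$, and $z$ and $z_0$ have the same $\nu$-integral over each subcube of depth at most $J$. By (2) and (6),
$$\|z\|_\infty\le C\delta(m^{-M}\ell)^{-d/2},\qquad\|D^kz\|_2\le C_J\,\delta\ell^{-k},\tag8$$
where the first constant does not depend on $J$. On the grid,
$$u-z_0=(w-A_0w)+\frac1M\sum_{i=1}^M(e-A_ie).\tag9$$
In particular $\int_Q(u-z)\,d\nu=0$. We claim that
$$c_B\int_B(u-z)\,d\nu\ge0\qquad\text{for all }B\in\mathcal D,\ B\subsetneq Q.\tag{10}$$
Let $B$ have depth $j\ge1$, with $c_B\ne0$.

*Case $j\le J$.* By (6), $|\int_BA_0w\,d\nu|\le\kappa^j\delta\nu(B)^{1/2}$. The integral $\int_B(e-A_ie)\,d\nu$ vanishes for $i\ge j$. For $i<j$ its modulus is at most $(\theta_1+\kappa^{j-i})\delta\nu(B)^{1/2}$. Since $\sum_{l\ge1}\kappa^l=4$, (4) and (9) give
$$\frac{\operatorname{sgn}(c_B)\int_B(u-z)\,d\nu}{\delta\nu(B)^{1/2}}\ge1-\kappa^j-\theta_1\min\Big(\frac jM,1\Big)-\frac4M .$$
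The right side is nonnegative at $j=1$ and at $j=M$, by the choice of $M$. It is concave on $[1,M]$ and increasing for $j\ge M$. So it is nonnegative for all $j\ge1$.

*Case $j>J$.* Here $\nu(B)\le1.1(m^{-J}\ell)^d$, so (8) gives
$$\Big|\int_Bz\,d\nu\Big|\le Cm^{-(J-M)d/2}\,\delta\nu(B)^{1/2}.$$
Fix $J$ so that $Cm^{-(J-M)d/2}\le1-\theta_1$. Then (7) gives (10).

Cubes of $\mathcal D$ are nested or disjoint. Thus on $Q$ the function $\omega$ equals a constant plus $\sum_{B\subsetneq Q}c_B1_B$, and it follows that $\int_Q\omega(u-z)\,d\nu\ge0$. By (5) and (8),
$$\int_Q\omega u\,d\nu\ge\int\omega z\,d\nu=-a(u,z)\ge-C\delta\ell^{-k}\mathcal E(Q)^{1/2}.\qquad∎$$

Constants in $\omega$ played no role in this proof. This is why $P$ may have degree $2k$, and not only $2k-1$.

**Lemma 4.** *Every $Q\in\mathcal D$ with $Q\subset W$ and side $\ell\ge h$ satisfies*
$$\int_Q|\omega u|\,d\nu\le C\big(\mathcal E(3Q)+\delta^2\ell^{-2k}\big).$$

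*Proof.* Let $R\in\mathcal S(Q)$. If $\ell_R\ge K_0h$, Lemma 1 gives $\sup_R|u|\le C\delta\ell_R^{-d/2}$. By (7), every $B\subset R$ with $c_B\ne0$ then has $\nu(B)\ge c_2\ell_R^d$, for a constant $c_2>0$. Fix $J'\ge1$ with $1.1\,m^{-J'd}<c_2$.

*Suppose $\ell_R\ge K_0m^{J'}h$.* A depth-$J'$ subcube $R'$ of $R$ contains no $B$ with $c_B\ne0$. So $\omega$ is constant on $R'$, and by (5) its value is $-a(u,b_{R'})$. Since $R$ is not heavy,
$$\sup_R|\omega|\le C\ell_R^{-k-d/2}\mathcal E(R)^{1/2}\le C\delta\ell_R^{-2k-d/2}.$$
Therefore $\int_R|\omega u|\,d\nu\le C\delta^2\ell_R^{-2k}$.

*Suppose $\ell_R<K_0m^{J'}h$.* Then $R$ contains at most $C$ grid points. Let $x'$ be one of them. Applying (6) to a cube that contains no other grid point gives $|u(x')|\le2\delta h^{-d/2}$. Testing (5) with a bump supported in $U(x',h/2)$ gives
$$h^d|\omega(x')|\le Ch^{d/2-k}\mathcal E(U(x',h/2))^{1/2}.$$
Since $h^{-2k}\le C\ell_R^{-2k}$, we obtain
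$$h^d|\omega(x')u(x')|\le C\big(\delta^2\ell_R^{-2k}+\mathcal E(U(x',h/2))\big).$$

The cells $U(x',h/2)$ are disjoint and lie in $3Q$. Sum over $R$ and apply Lemma 2. ∎

### 4.3 A Caccioppoli inequality

**Lemma 5.** *For each $\tau>0$ there are $K_\tau$ and $C_\tau$ such that, whenever $U(z,3t)\subset W$ and $t\ge K_\tau h$,*
$$\mathcal E(U(z,t))\le\tau\,\mathcal E(U(z,3t))+C_\tau\delta^2t^{-2k}.$$

*Proof.* Take $\eta\in C_c^\infty(U(z,2t))$ with $0\le\eta\le1$, with $\eta=1$ on $U(z,t)$, and with $|D^i\eta|\le Ct^{-i}$ for $i\le k$.

Let $0<\epsilon<1/3$ and choose $\ell=m^{-j}\in(\epsilon t/m,\epsilon t]$. If $t\ge mK_1h/\epsilon$, then $\ell\ge K_1h$. The sums below run over the at most $C\epsilon^{-d}$ cubes $Q\in\mathcal D$ of side $\ell$ that meet $U(z,2t)$. Their triples lie in $U(z,3t)$ and have bounded overlap. Put $T_Q=\mathcal E(3Q)+\delta^2\ell^{-2k}$.

For $i<k$, Lemma 1 gives
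$$t^{i-k}\|D^iu\|_{L^2(Q)}\le C(\ell/t)^{k-i}T_Q^{1/2}\le C\epsilon T_Q^{1/2}.$$
So by the Leibniz rule,
$$\mathcal E(U(z,t))\le\int\eta|D^ku|^2\le a(u,\eta u)+C\epsilon\sum_QT_Q .$$

Let $\eta_Q\in[0,1]$ be the value of $\eta$ at the centre of $Q$. Then $|\eta-\eta_Q|\le C\epsilon$ on $Q$. By (5) and Lemmas 3 and 4,
$$a(u,\eta u)=-\sum_Q\eta_Q\int_Q\omega u\,d\nu-\sum_Q\int_Q(\eta-\eta_Q)\omega u\,d\nu
\le C\sum_Q\big(\delta\ell^{-k}\mathcal E(Q)^{1/2}+\epsilon T_Q\big).$$
Now use $\delta\ell^{-k}\mathcal E(Q)^{1/2}\le\epsilon\mathcal E(Q)+\epsilon^{-1}\delta^2\ell^{-2k}$. This yields
$$\mathcal E(U(z,t))\le C\epsilon\,\mathcal E(U(z,3t))+C\epsilon^{-1-d-2k}\delta^2t^{-2k},$$
with $C$ independent of $\epsilon$. Choose $\epsilon$ with $C\epsilon\le\tau$. ∎

### 4.4 Absorption and conclusion

Fix
$$\tau=\tfrac12\,12^{-d}4^{-2k},\qquad K=\max(K_\tau,2mK_0),\qquad c_0=c_1(3K)^{-d/2},$$
and take $n_0$ so that $3Kh\le1$. Recall that $\delta=\gamma h^{d/2}$.

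**Step 1: the grid scale.** Since $\sup|f|\le c_0\gamma$, the pair $(U(z,3Kh),0)$ is good for every $z$. For this pair $u=g$. The number
$$S_0=\sup_z\int_{U(z,Kh)}|D^kg|^2$$
is finite by periodicity. Lemma 5 gives $S_0\le3^d\tau S_0+C\delta^2h^{-2k}$, so $S_0\le C\delta^2h^{-2k}$.

Now let $(W,P)$ be any good pair, with $W=U(x,r)$. Then $\sup_W|P|\le2\gamma$. Markov's inequality gives $\sup_W|D^kP|\le C\gamma r^{-k}$ and $|\alpha|\le C\gamma r^{-2k}$. Hence, if $U(z,t)\subset W$ and $t<Kh$,
$$\mathcal E(U(z,t))\le C\big(S_0+\gamma^2h^{d-2k}+\alpha^2h^{2k+d}\big)\le C\delta^2h^{-2k}\le C\delta^2t^{-2k}.\tag{11}$$

**Step 2: all scales.** Put
$$S=\sup\{t^{2k}\mathcal E(U(z,t)):U(z,4t)\subset W\}<\infty .$$
Suppose $U(z,4t)\subset W$. Up to a null set, $U(z,3t)$ is a union of $12^d$ cubes $U(z',t/4)$, each with $U(z',t)\subset W$. Thus
$$t^{2k}\mathcal E(U(z,3t))\le12^d4^{2k}S.$$
Use Lemma 5 when $t\ge Kh$, and (11) otherwise. This gives $S\le S/2+C\delta^2$. In particular,
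$$\mathcal E(U(x,r/4))\le C\delta^2r^{-2k}.$$

**Step 3: the value at $x$.** Suppose $r\ge3Kh$. The cube of $\mathcal D$ containing $x$ with side in $[r/(4m),r/4)$ lies in $U(x,r/4)$, and its side is at least $K_0h$. Lemma 1 gives $|u(x)|\le C\delta r^{-d/2}$. Also
$$|\alpha\phi(x)|\le C\gamma(h/r)^{2k}\le C\gamma(h/r)^{d/2}=C\delta r^{-d/2}.$$
Since $g-f=u+(P-f)-\alpha\phi$, we conclude that
$$|g(x)-f(x)|\le C\delta r^{-d/2}\quad\text{whenever }(U(x,r),P)\text{ is good and }r\ge3Kh.\tag{12}$$

Finally, let $0<r\le1$ be arbitrary and put $V=E_{2k+1}f(x,r)+\delta r^{-d/2}$. Define $r'$ by $c_1\delta(r')^{-d/2}=V$. Then $r'\le r$.

- If $r'\ge3Kh$, then $U(x,r')$ and the best polynomial on $U(x,r)$ form a good pair.
- If $r'<3Kh$, use the good pair $(U(x,3Kh),0)$.

In both cases (12) gives $|g(x)-f(x)|\le CV$. Taking the infimum over $r$ proves Theorem A. ∎

## 5. The upper bounds in Theorem B

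### 5.1 The noise

This subsection applies to any normal $\mathcal B$. By (1), there are $\theta<1$ and $\iota>0$ with $\theta^2\gamma^2\ge(5+2k/d+2\iota)\sigma^2\log n$ for large $n$. Let $G_n=\{[\xi]_{\mathcal B}\le\theta\delta\}$. There are at most $n^2$ nonempty sets $B\cap\Gamma$, so
$$\mathbb P(G_n^c)\le2n^2e^{-\theta^2\gamma^2/(2\sigma^2)}\le2n^{-1/2-k/d-\iota}.$$
This is summable because $k>d/2$. Hence, almost surely, $G_n$ holds for all large $n$.

Take $\chi_0\in C_c^\infty(U(0,1/2))$ with $\chi_0(0)=1$ and $\int\chi_0=0$. The function $\sum_xy(x)\chi_0((\cdot-x)/h)$ interpolates $y$ and has mean zero. Therefore $\|D^kf^*\|_2\le Cn^{k/d}\max|y|$.

By Sobolev embedding, this bounds the oscillation of $f^*$. Any one constraint bounds an average of $f^*$ by $\max|y|+\gamma$. So $\|f^*\|_\infty\le Cn^{k/d}(1+\max|\xi|)$, uniformly over $\mathcal F$. Hölder's inequality with a sufficiently large exponent $b$ gives
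$$\mathbb E\big[\|f^*-f\|_\infty1_{G_n^c}\big]\le C_b\,n^{k/d+1/b}\,\mathbb P(G_n^c)^{1-1/b}=O(n^{-1/2}).$$
This is smaller than all our rates. It therefore suffices to prove the bounds of Theorems B–D on $G_n$.

### 5.2 Local approximation

We use a periodized orthonormal basis of compactly supported wavelets $\psi_{j,l}$ of high regularity [15, §4.3]. Write $f=\int f+\sum_{j\ge0}f_j$, where $f_j=\sum_lf_{j,l}\psi_{j,l}$. For $i\le2k+1$ and $0<s\le 2k+1$, the standard estimates are
$$\|f_j\|_p\asymp2^{jd(1/2-1/p)}\|(f_{j,l})_l\|_{\ell^p},\quad\|D^if_j\|_p\le C2^{ji}\|f_j\|_p,\quad\|f\|_{B^s_{p,\infty}}\asymp\Big|\int f\Big|+\sup_j2^{js}\|f_j\|_p .\tag{13}$$

The following fact is classical.

**Lemma 6.** *If $d/p<s<M\le 2k+1$ and $0<r\le2$, then $\|E_Mf(\cdot,r)\|_p\le Cr^s\|f\|_{B^s_{p,\infty}}$.*

*Proof.* Normalize the Besov norm to be one. The supremum of $|D^if_j|$ on $U(x,r)$ is at most $C2^{j(i+d/2)}$ times the largest $|f_{j,l}|$ whose wavelet meets $U(x,r)$. Each wavelet does so for a set of $x$ of measure at most $C(r+2^{-j})^d$. Hence
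$$\Big\|\sup_{U(\cdot,r)}|D^if_j|\Big\|_p\le C2^{j(i-s)}(1+2^jr)^{d/p}.$$
Approximate $f_j$ by its Taylor polynomial if $2^jr\le1$, and by zero otherwise. The total error in $L^p$ is at most
$$C\sum_{2^jr\le1}r^M2^{j(M-s)}+C\sum_{2^jr>1}2^{-js}(2^jr)^{d/p}\le Cr^s .\qquad∎$$

Consequently, for every class in Theorem B,
$$\|E_{2k+1}f(\cdot,r)\|_p\le Cr^s\qquad(0<r\le2).\tag{14}$$
Indeed, Besov and Sobolev spaces with $s<2k+1$ embed in $B^s_{p,\infty}$. For $s=2k+1$, integrate the Bramble–Hilbert bound $E_sf(x,r)\le Cr^{s-d/p}\|D^sf\|_{L^p(U(x,r))}$. For bounded variation, integrate $E_1f(x,r)\le\operatorname{Var}(f;U(x,r))$.

### 5.3 Integrating the oracle bound

Put $s'=s-d/p$ and
$$r_0=\delta^{2/(2s+d)},\quad\varepsilon_0=r_0^s=\delta r_0^{-d/2},\qquad r_1=\delta^{2/(2s'+d)},\quad\varepsilon_1=r_1^{s'}=\delta r_1^{-d/2}.\tag{15}$$

For $x'\in U(x,r)$ we have $E_{2k+1}f(x,r)\le E_{2k+1}f(x',2r)$. So (14) implies $E_{2k+1}f(x,r)\le Cr^{s'}$ for all $x$ and $r\le1$. Taking $r=r_1$ gives $\sup\mathcal R\le C\varepsilon_1$. With Theorem A, this settles the cases $p=\infty$ and $q=\infty$.

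Let $p,q<\infty$. For $t\ge2\varepsilon_0$ put $r=(2\delta/t)^{2/d}\le1$. If $\mathcal R(x)>t$, then $E_{2k+1}f(x,r)>t/2$. By (14) and Chebyshev's inequality,
$$|\{\mathcal R>t\}|\le C(r^s/t)^p\le C(\varepsilon_0/t)^{q^*}.$$
Therefore
$$\|\mathcal R\|_q^q\le C\varepsilon_0^q+C\int_{2\varepsilon_0}^{C\varepsilon_1}t^{q-1}(\varepsilon_0/t)^{q^*}dt .$$

- For $q<q^*$ this is $O(\varepsilon_0^q)$.
- For $q=q^*$ it is $O(\varepsilon_0^q\log n)$.
- For $q>q^*$ it is $O(\varepsilon_1^qr_1^d)$, because $(\varepsilon_0/\varepsilon_1)^{q^*}=r_1^d$.

We have $\delta^{2\beta}=\varepsilon_0$ in the first two cases and $\delta^{2\beta}=\varepsilon_1r_1^{d/q}$ in the third. Theorem A gives $\|f^*-f\|_q\le C\|\mathcal R\|_q$ on $G_n$, which proves the upper bounds. ∎

## 6. Lower bounds

Fix a coordinate $i$ and an even, nonnegative, nonzero $\chi\in C_c^\infty(U(0,1/4))$. For $Q\in\mathcal D$ of side $\ell\ge K_0h$, let $x_Q$ be a grid point nearest to its centre, and put
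$$v_Q(x)=(\partial_i\chi)\big((x-x_Q)/\ell\big).$$
This function is supported inside $Q$ and is odd about a grid point. Hence $\int v_Q\,dx=\int v_Q\,d\nu=0$. Note also that $r_0\ge r_1\ge\gamma^{2/d}h$, so both scales in (15) are much larger than $h$.

**Proof of the lower bound in Theorem B.** Put
$$f=c\,\delta\ell^{-d/2}\sum_{Q\in\mathcal Q}v_Q .$$
If $q\le q^*$, take $\ell\asymp r_0$ and let $\mathcal Q$ consist of all cubes of $\mathcal D$ with side $\ell$. If $q>q^*$, take $\ell\asymp r_1$ and let $\mathcal Q$ be one such cube.

In both cases $\|D^jf\|_p\le Cc\,\ell^{s-j}$ for $0\le j\le2k+1$. For $s<2k+1$, interpolation between $L^p$ and $W^{2k+1,p}$ gives $\|f\|_{B^s_{p,1}}\le Cc$. Thus $f\in\mathcal F$ for a small fixed $c$. Moreover $\|f\|_q\asymp\delta^{2\beta}$.

The $\nu$-integral of $f$ vanishes on each cube of $\mathcal D$ with side at least $\ell$. On a smaller cube $B$, its modulus is at most $Cc\,\delta\nu(B)^{1/2}$. So $[f]_{\mathcal D}\le(1-\theta)\delta$ for small $c$.

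On $G_n$ the zero function is then feasible, and $f^*$ is constant. Since $f$ has mean zero, $\|f^*-f\|_q\ge\frac12\|f\|_q$. ∎

**Proof of Theorem C.** Use (15) with $s=2k+1$ and $p=\infty$. On $G_n$ we have shown that $\|f^*-f\|_\infty\le C_f\varepsilon_0$. It remains to prove $\|f^*-f\|_1\ge c_f\varepsilon_0$.

If $c_B\ne0$, then (4) gives
$$(1-\theta)\delta\nu(B)^{1/2}\le\Big|\int_B(f^*-f)\,d\nu\Big|\le C_f\varepsilon_0\nu(B).$$
So $\nu(B)\ge c_fr_0^d$. Choose $\ell=m^{-j}\asymp r_0$ with $1.1\ell^d<c_fr_0^d$. Then $\sum_Bc_B1_B$ is constant on every $Q\in\mathcal D$ of side $\ell$, and (3) gives $a(f^*,v_Q)=0$.

The $C^1$ function $F=(-\Delta)^kf$ has mean zero and is not identically zero, so it is not constant. Choose $i$ and an open ball on which $\partial_iF$ has one sign and is bounded away from zero. For $Q$ in that ball,
$$\int(f^*-f)(-\Delta)^kv_Q=-\int Fv_Q=\ell\int\partial_iF(x)\,\chi\big((x-x_Q)/\ell\big)\,dx .$$
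The right side has modulus at least $c_f\ell^{d+1}$. The left side has modulus at most $C\ell^{-2k}\|f^*-f\|_{L^1(Q)}$. The ball contains at least $c_f\ell^{-d}$ such cubes. Summing over them gives $\|f^*-f\|_1\ge c_f\ell^{2k+1}\asymp\varepsilon_0$. ∎

## 7. Proof of Theorem D

We work on $G_n$, with $r_0$ and $\varepsilon_0$ as in (15). It suffices to treat $q=\bar q$.

### 7.1 Reduction to a comparison function

We will find a feasible $g\in H^k$, with the same mean as $f$, such that
$$\|f-g\|_{\bar q}\le C\varepsilon_0,\qquad h^k\|D^kg\|_2=o(\delta),\tag{16}$$
$$|a(g,u)|\le Cr_0^{s-2k}\big(\|u\|_{\bar q}+r_0^k\|D^ku\|_2\big)\qquad\text{for all }u\in H^k.\tag{17}$$

Given such a $g$, put $u=f^*-g$, $A=\|u\|_{\bar q}$ and $X=\|D^ku\|_2$. Then $[u]_{\mathcal B}\le2\delta$. Minimality over a convex set gives $a(f^*,u)\le0$, that is,
$$X^2\le-a(g,u).\tag{18}$$

In particular $X\le\|D^kg\|_2$. A heavy cube has side greater than $(\delta/X)^{1/k}$. So by (16), all cubes $R\in\mathcal S([0,1)^d)$ have side at least $K_0h$ for large $n$. Lemma 1 gives $\sup_R|u|\le C\delta\ell_R^{-d/2}$. Since $d\bar q/2=2k+d$, Lemma 2 yields
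$$A^{\bar q}\le C\delta^{\bar q}\sum_R\ell_R^{-2k}\le C\delta^{\bar q-2}(\delta^2+X^2).\tag{19}$$

Put $\bar A=A/\varepsilon_0$ and $\bar X=r_0^kX/\varepsilon_0$. Then (17)–(19) give
$$\bar X^2\le C(\bar A+\bar X),\qquad\bar A^{\bar q}\le C(1+\bar X^2).$$
Since $\bar q>2$, it follows that $\bar A\le C$. Together with (16), this proves the theorem.

### 7.2 Construction in cases 1 and 2

Take $g=f$, which is feasible on $G_n$. Then (16) holds as soon as $\mathcal F$ is bounded in $H^k$, because $k>d/2$. The exponent conjugate to $\bar q$ satisfies
$$\frac1{\bar q'}=\frac12+\frac k{2k+d}=\frac1{p_{2k}}.$$

In case 2, Sobolev embedding gives the $H^k$ bound. Inequality (17) is Cauchy–Schwarz if $s=k$. If $s=2k$, it is Hölder's inequality applied to $\int u\,(-\Delta)^kf$.

For the other two cases, keep the notation $A$ and $X$ for an arbitrary $u\in H^k$. If $v$ is a combination of level-$j$ wavelets, then
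$$|a(v,u)|\le C2^{2jk}A\|v\|_{\bar q'},\qquad|a(v,u)|\le C2^{jk}X\|v\|_2 .\tag{20}$$
Whenever $\|g_j\|_p\le C2^{-js}$ with $p\ge\bar q'$ and $s<2k$, the first bound gives
$$\sum_{2^jr_0\le1}|a(g_j,u)|\le Cr_0^{s-2k}A.\tag{21}$$

In case 1 we may decrease $p$ so that $p_s<p\le2$. Define $t\in[0,1)$ by $1/p=(1-t)/2+t/\bar q'$. The condition $p>p_s$ says exactly that $kt<s-k$. Since $d(1/p-1/2)\le kt<s-k$, the class is bounded in $H^k$.

By (13) and duality, (20) bounds the sequence $(a(\psi_{j,l},u))_l$ in $\ell^{\bar q}$ and in $\ell^2$. Hölder's inequality for this sequence gives
$$|a(f_j,u)|\le C2^{jk(1+t)}A^tX^{1-t}\|f_j\|_p .$$
Since $k(1+t)<s$,
$$\sum_{2^jr_0>1}|a(f_j,u)|\le Cr_0^{s-2k}A^t(r_0^kX)^{1-t}.$$
Together with (21), this proves (17).

### 7.3 Construction in case 3

Now $d=1$ and $\bar q=4k+2$. We may decrease $p$ so that $2\le p_s<p\le\bar q$. Obtain $g$ from $f$ by deleting all wavelet coefficients of modulus at most $c\delta$, where $c$ is a small constant. Put $v=f-g$.

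*Feasibility.* Let $B\in\mathcal B$, and let $I$ be the union of the cells $[x,x+h)$ with $x\in B\cap\Gamma$. Then $I$ is an interval with $|I|=\nu(B)$. At each level, only the boundedly many wavelets whose supports contain an endpoint of $I$ contribute to $\int_Iv\,dx$. Hence
$$\Big|\int_Iv\,dx\Big|\le Cc\,\delta\sum_j\min(2^{-j/2},2^{j/2}|I|)\le Cc\,\delta|I|^{1/2}.$$

The function $v$ is bounded in $B^{1/2}_{p,\infty}$, and $p>2$. Lemma 6 with $M=1$ gives
$$\Big|\int_Bv\,d\nu-\int_Iv\,dx\Big|\le2\int_IE_1v(x,h)\,dx\le C|I|^{1/2}h^{1/2}.$$
Since $h^{1/2}=\delta/\gamma$ and $\gamma\to\infty$, we get $[v]_{\mathcal B}\le(1-\theta)\delta$ for small $c$ and large $n$. So $g$ is feasible. Fix this $c$.

*The bounds (16) and (17).* Put $\zeta=p(s+\frac12)$, so that $\zeta>2k+1$. Since $\delta=r_0^{s+1/2}$, (13) gives
$$\sum_l|f_{j,l}/\delta|^p\le C2^j(2^jr_0)^{-\zeta}.$$
Apply this separately to the retained and the deleted coefficients, using $2\le p\le\bar q$. We obtain
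$$\|g_j\|_2^2\le C\delta^22^j(2^jr_0)^{-\zeta},\qquad\|v_j\|_{\bar q}^{\bar q}\le C\delta^{\bar q}2^{j(2k+1)}\min\{1,(2^jr_0)^{-\zeta}\}.$$
Summing geometric series gives
$$\|v\|_{\bar q}\le C\delta r_0^{-1/2}=C\varepsilon_0,\qquad\sum_{2^jr_0>1}2^{jk}\|g_j\|_2\le Cr_0^{s-k}.$$

The second estimate, together with (20) and (21), proves (17). Adding the levels with $2^jr_0\le1$ gives $\|D^kg\|_2\le Cr_0^{s-k}\log n$. Since $s\ge\frac12$, we have $r_0\ge\delta\ge h^{1/2}$. Therefore
$$\frac{h^k\|D^kg\|_2}{\delta}\le Ch^kr_0^{-k-1/2}\log n\le Ch^{k/2-1/4}\log n\longrightarrow0 .$$
This proves (16) and completes the proof. ∎
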